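\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}

\title{Backstepping Output Feedback for Reaction-Diffusion PDEs with Arbitrary Bounded Coefficients on Balls of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backstepping controllers and observers for the reaction-diffusion equation on an $n$-ball are known when the reaction coefficient is constant or depends on the radius alone. In the second case the kernels have been built as power series, for even analytic coefficients. A coefficient that also depends on the angles couples all the spherical harmonics, and the kernel equation becomes an ultrahyperbolic equation in $2n$ variables. This paper shows that a backstepping transformation nevertheless exists for every bounded measurable coefficient and every $n\geq2$, with no symmetry, smoothness or smallness assumption. The transformation is of Volterra type with respect to concentric balls and is boundedly invertible. It differs from the identity by an operator that gains $\alpha$ derivatives for every $\alpha<1$, and no gain beyond one derivative is possible. The proof rests on an explicit right inverse of the commutator with the Laplacian that preserves the Volterra structure. The same operator provides the control and observer gains, and yields output-feedback stabilization at any prescribed rate.
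\end{abstract}

\end{frontmatter}

\section{Introduction}

In this paper we construct a backstepping transformation, and from it a boundary output-feedback law, for the equation $u_t=\epsilon\Delta u+\lambda(x)u$ on an $n$-ball. The coefficient $\lambda$ is \emph{any} bounded measurable function of all the space variables.

The starting point is the work of Vazquez, Zhang, Qi and Krstic~\cite{VZQK}, which extends the constant-coefficient design of~\cite{nball} to coefficients $\lambda(|x|)$. Its main theorem solves the kernel equation of each spherical harmonic by a power series, provided that $\lambda$ is even and analytic, and it describes the general spatially-varying problem as open. Theorem~\ref{th-main} below removes the three hypotheses of radial symmetry, analyticity and evenness. Its bounds depend only on the dimension and the size of the coefficient, and they hold for all harmonics at once.

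Partial results for states with revolution symmetry appear in~\cite{disk,sphere}. For a radial coefficient and one fixed harmonic, the transformation is also known in spectral theory, as the transmutation operator of a perturbed Bessel equation. Volk~\cite{volk} constructed it for continuous potentials. Holzleitner~\cite{holz} estimated its kernel for $L^p$ potentials (weighted ones for the lowest harmonic of the disk), with constants depending on the harmonic. Thus analyticity was already known to be dispensable for an individual radial mode. The main difficulty addressed here is the loss of symmetry, after which there are no individual modes.

Other backstepping designs in several dimensions use symmetry~\cite{liuxie}, parallelepiped geometry~\cite{meurer}, a one-dimensional kernel acting along one coordinate~\cite{belh}, or an auxiliary larger domain~\cite{vaz25,vaz26}. See~\cite{krstic,survey} for the method in general. Stabilizability itself is not in question, since spectral methods give it on general domains~\cite{triggiani,barbu,LMP,XXZ}, and non-Volterra equivalences for parabolic systems are studied in~\cite{BH}. What is new here, to the best of our knowledge, is the existence of the Volterra transformation.

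Several ideas in the proof come from scattering theory. Building an intertwining operator by inverting a commutator is Friedrichs' method~\cite{friedrichs}, and the estimates that we need for it are those of Kato~\cite{kato} and Agmon and H\"ormander~\cite{AH}. For non-symmetric potentials, Faddeev~\cite{faddeev} introduced transformation operators that are triangular with respect to half-spaces. Newton~\cite{newton} introduced a regular solution and a Jost operator, through a Wiener--Hopf factorization of the scattering matrix. The correction term in Section~\ref{sec-inverse} is a linearized form of that factorization. The key step is to prove that it produces triangularity with respect to balls (Lemma~\ref{lem-support}).

The paper is organized as follows. Section~\ref{sec-plant} presents the plant. Section~\ref{sec-stab} derives the kernel equation and proves stability, assuming that a solution exists. Section~\ref{sec-wp} contains the main result, which is the existence of that solution. Section~\ref{sec-obs} treats the observer and output feedback. Section~\ref{sec-radial} returns to radial coefficients, and Section~\ref{sec-concl} concludes.

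\section{Reaction-diffusion system with a general coefficient on an $n$-ball}\label{sec-plant}

Let $n\geq2$ and $B_r=\{x\in\R^n:|x|<r\}$. Rescaling $x$ reduces any ball to $B=B_1$. The plant is
\begin{equation}\label{plant}
u_t=\epsilon\Delta u+\lambda(x)u\quad\text{in }B,\qquad u=U\quad\text{on }\partial B,
\end{equation}
where $\epsilon>0$, $\lambda\in L^\infty(B)$ is real, and $U$ is the control. The measurement is the flux $\partial_\nu u$ on $\partial B$. Unless $\lambda$ is radial, the term $\lambda u$ mixes the spherical harmonics of $u$, so we work with operators on the whole ball.

Functions are complex-valued, and inner products are linear in the first argument. Unlabelled norms are $L^2$ norms or the corresponding operator norms. We identify $L^2(B)$ with a subspace of $L^2(\R^n)$. Let $P_r$ be multiplication by the indicator of $B_r$, and let $\Pi_L$ be the orthogonal projection onto the spherical harmonics of degree at most $L$, in $B$ or on $\partial B$.

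A bounded operator $F$ on $L^2(B)$ is called a \emph{Volterra operator} if
\begin{equation}
P_rF=P_rFP_r\qquad(0<r<1).
\end{equation}
That is, the values of $Fu$ in $B_r$ depend only on the values of $u$ in $B_r$. These operators form a norm-closed algebra $\V$, which contains all bounded multiplication operators and the projections $\Pi_L$.

Write $\gamma$ for the trace on $\partial B$, and set
\[
D=\{u\in L^2(B):\Delta u\in L^2(B)\},\qquad D_0=H^2(B)\cap H^1_0(B).
\]
The Dirichlet Laplacian $\Delta_0$ is self-adjoint on $D_0$, and $\mu_1>0$ is the first eigenvalue of $-\Delta_0$. By dilation and mollification, $C^\infty(\overline B)$ is dense in $D$ and in $D\cap H^{3/4}(B)$, with their natural norms. Hence Green's formula holds in the form
\begin{equation}\label{green}
\ip{\Delta u}{v}-\ip{u}{\Delta v}=-\ip{\gamma u}{\partial_\nu v}_{\partial B},\qquad u\in D\cap H^{3/4}(B),\ v\in D_0 .
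\end{equation}
In particular, such a $u$ belongs to $D_0$ if $\gamma u=0$.

The objective is to make the state decay at a prescribed rate $c>0$, by mapping the plant to a damped heat equation with an invertible Volterra operator.

\section{Stability under full-state feedback}\label{sec-stab}

\subsection{Design of the control law}

We look for a transformation $w=Tu=u-Ku$, with $K\in\V$, that leads to the target system
\begin{equation}\label{target}
w_t=\epsilon\Delta w-cw\quad\text{in }B,\qquad w=0\quad\text{on }\partial B .
\end{equation}
Let $Q$ be multiplication by $q=(\lambda+c)/\epsilon$. The equations in $B$ correspond if $\Delta T=T(\Delta+Q)$, which is the \emph{kernel equation}
\begin{equation}\label{kernel}
\Delta Ku-K\Delta u=KQu-Qu\qquad\text{for all }u\in D .
\end{equation}
No boundary condition is imposed on $u$ here. In terms of the distribution kernel $k(x,y)$ of $K$, the problem reads formally
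\[
(\Delta_x-\Delta_y)k=q(y)k-q(x)\delta(x-y),\qquad \operatorname{supp}k\subset\{|y|\leq|x|\}.
\]

For any $Q\in\V$, we call $K$ a \emph{backstepping operator for $Q$} if $K\in\V$, $K$ is bounded from $L^2(B)$ to $H^{3/4}(B)$, and (\ref{kernel}) holds. Such a $K$ is compact on $L^2(B)$ and maps $D$ into $D$. The boundary condition in (\ref{target}) gives the control law
\begin{equation}\label{law}
U=\K u,\qquad \K=\gamma K ,
\end{equation}
and $\K$ is bounded from $L^2(B)$ to $H^{1/4}(\partial B)$. In this section we assume that $K$ exists.

\subsection{Closed-loop stability analysis}

We first invert the transformation.

\begin{lem}\label{lem-inv}
Let $K$ be a backstepping operator for $Q\in\V$. Then $T=I-K$ has an inverse in $\V$, whose norm is bounded in terms of $n$ and $\|K\|_{L^2\to H^{3/4}}$. Moreover, $TD=D$.
\end{lem}

\begin{proof}
The Sobolev and H\"older inequalities give $\|1_\Omega K\|\leq C|\Omega|^{3/(4n)}\|K\|_{L^2\to H^{3/4}}$ for measurable $\Omega\subset B$. Divide $B$ into finitely many concentric shells $\Omega$, each so thin that $\|1_\Omega K\|\leq1/2$. For this decomposition $T$ is a lower triangular block matrix, and its diagonal blocks have inverses of norm at most $2$. So $T$ has a lower triangular inverse, with the stated bound. Any given $r$ can be included among the dividing radii, and therefore $T^{-1}\in\V$.

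It remains to show that $D\subset TD$. Fix $\mu>\|Q\|$. Then $G=(\Delta_0+Q-\mu)^{-1}$ exists and is compact. Let $\mathcal N$ be the closed subspace $\{h\in L^2(B):\Delta h=\mu h\}$. For $h\in\mathcal N$, the function $Sh=h-GQh$ lies in $D$ and satisfies $(\Delta+Q-\mu)Sh=0$. The map $S$ is injective, because $\mathcal N\cap D_0=\{0\}$. By (\ref{kernel}), $TS$ maps $\mathcal N$ into $\mathcal N$. It is injective and differs from the identity by a compact operator, so it is onto.

Given $w\in D$, put $u=GT^{-1}(\Delta-\mu)w$. Then $w-Tu\in\mathcal N=TS\mathcal N\subset TD$, and so $w\in TD$.
\end{proof}

The closed-loop operator of (\ref{plant}), (\ref{law}) is $A=\epsilon\Delta+\lambda$, with domain $\{u\in D\cap H^{3/4}(B):\gamma u=\K u\}$.

\begin{thm}\label{th-stab}
Let $K$ be a backstepping operator for $q=(\lambda+c)/\epsilon$. Then $A=T^{-1}(\epsilon\Delta_0-c)T$, with equality of domains. Thus $A$ generates an analytic semigroup on $L^2(B)$, and
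\begin{equation}\label{decay}
\|e^{tA}\|\leq\|T\|\,\|T^{-1}\|\,e^{-(c+\epsilon\mu_1)t}.
\end{equation}
\end{thm}

\begin{proof}
If $u$ is in the domain of $A$, then $Tu\in D\cap H^{3/4}(B)$ has zero trace, so $Tu\in D_0$. Conversely, let $w\in D_0$. Then $u=T^{-1}w\in D$ by Lemma~\ref{lem-inv}, and $u=w+Ku$ shows that $u\in H^{3/4}(B)$ and $\gamma u=\K u$. Finally, (\ref{kernel}) gives $TAu=\epsilon T(\Delta+Q)u-cTu=(\epsilon\Delta-c)Tu$.
\end{proof}

\section{Well-posedness of the kernel equation}\label{sec-wp}

The main result shows that the assumption of Theorem~\ref{th-stab} always holds.

\begin{thm}\label{th-main}
Let $n\geq2$, and let $Q$ be multiplication by any $q\in L^\infty(B)$ or, more generally, any operator in $\V$. Then there is a backstepping operator $K$ for $Q$ such that
\begin{equation}\label{mainbound}
\|K\|_{L^2(B)\to H^\alpha(B)}\leq C(n,\alpha,\|Q\|)\qquad\text{for every }0\leq\alpha<1 .
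\end{equation}
If $Q$ preserves real-valued functions, $K$ can be chosen to do the same. If $Q$ is multiplication by a nonzero $q\in L^\infty(B)$, no backstepping operator for $Q$ is bounded from $L^2(B)$ to $H^\alpha(B)$ with $\alpha>1$.
\end{thm}

By Lemma~\ref{lem-inv}, the norms of $T$ and $T^{-1}$ are then bounded in terms of $n$ and $\|Q\|$ alone. Since $Q$ may be any element of $\V$, the theorem also covers nonlocal reaction terms in strict-feedback form.

\subsection{Proof of Theorem~\ref{th-main}}

We first solve $\Delta X-X\Delta=F$ by an explicit formula, and show that the solution is Volterra whenever $F$ is. A contraction argument then solves (\ref{kernel}) up to an error that involves finitely many harmonics and vanishes near the center. That error is removed by solving finitely many wave equations in which the radius plays the role of time.

Below, $C$ depends only on $n$, and $C_\alpha$ only on $n$ and $\alpha$, unless stated otherwise.

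\subsubsection{Estimates for the free evolution}

Let $F$ be a bounded operator on $L^2(B)$, extended to $L^2(\R^n)$ as $P_1FP_1$. Put
\[
W(t)=e^{it\Delta}\ \text{ on }L^2(\R^n),\qquad F(t)=W(t)FW(-t).
\]
Let $\hat g$ be the unitary Fourier transform of $g$. For real $k$, let $g_k\in L^2(S^{n-1})$ be the function $g_k(\theta)=\hat g(k\theta)$. Define $Z(k):L^2(B)\to L^2(S^{n-1})$ by $Z(k)g=g_k$, and set
\begin{align}
\Phi(k)&=\pi\sgn(k)\,|k|^{n-2}Z(k)FZ(k)^*,&&k\neq0,\label{Phi}\\
\Psi(\kappa,b)&=\frac1{2\pi}\int_\R\frac{\Phi(k)}{k-\kappa-ib}\,dk,&&\kappa,b>0.\label{Psi}
\end{align}
If $\mathcal R$ denotes the reflection $\theta\mapsto-\theta$, then
\begin{equation}\label{parity}
g_{-k}=\mathcal Rg_k,\qquad\Phi(-k)=-\mathcal R\Phi(k)\mathcal R .
\end{equation}

\begin{lem}\label{lem-free}
\begin{enumerate}
\item[(a)] For $k\neq0$, $\|\Phi(k)\|+\|\Phi'(k)\|\leq C\|F\|/(1+|k|)$.
\item[(b)] For $g,h\in L^2(\R^n)$,
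\begin{align}
\int_\R|\ip{F(t)g}{h}|\,dt&\leq C\|F\|\,\|g\|_{H^{-1/2}}\|h\|_{H^{-1/2}},\label{kato}\\
\int_\R\ip{F(t)g}{h}\,dt&=\int_0^\infty\ip{\Phi(k)g_k}{h_k}\,k^{n-1}dk .\label{shell}
\end{align}
\item[(c)] The limit $\Psi(\kappa)=\lim_{b\downarrow0}\Psi(\kappa,b)$ exists in norm, and
\begin{equation}\label{Psibound}
\|\Psi(\kappa,b)\|\leq C\|F\|\,\frac{1+|\log\kappa|}{1+\kappa}\qquad\text{for all }\kappa,b>0 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $g\in L^2(B)$. The sphere $|\xi|=|k|$ is covered by the $2n$ caps $\pm\xi_j\geq|k|/\sqrt n$. On a cap with $j=n$, the surface element is at most $\sqrt n\,d\xi'$, where $\xi=(\xi',\xi_n)$. If $\tilde g$ is the Fourier transform of $g$ in the first $n-1$ variables, the Cauchy--Schwarz inequality gives
\[
|\hat g(\xi',\xi_n)|^2\leq\frac1\pi\int_{-1}^1|\tilde g(\xi',x_n)|^2dx_n .
\]
Integrating in $\xi'$ and adding over the caps, we get $|k|^{n-1}\|g_k\|^2\leq C\|g\|^2$. Also $|\hat g|\leq C\|g\|$. Therefore $\|Z(k)\|^2\leq C(1+|k|)^{1-n}$. The same bound holds for $Z'(k)$, because $Z'(k)g=-i\sum_j\theta_jZ(k)(x_jg)$. Part (a) follows from (\ref{Phi}), since $n$ is an integer and $n\geq2$.

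(b) Suppose first that $\hat g,\hat h\in C_c^\infty(\R^n\setminus\{0\})$. Fourier inversion in polar coordinates gives
\[
P_1W(-t)g=\int_0^\infty e^{itk^2}Z(k)^*g_k\,k^{n-1}dk .
\]
Take $k^2$ as the variable of integration and apply Plancherel's theorem in $t$. This gives (\ref{shell}). With $F=P_1$ and $h=g$, (\ref{shell}) and (a) yield
\[
\int_\R\|P_1W(-t)g\|^2dt\leq C\|g\|_{H^{-1/2}}^2 .
\]
Now (\ref{kato}) follows from the Cauchy--Schwarz inequality. Both statements extend by density.

(c) Put $d=\min(\kappa,1)/2$. On the interval $|k-\kappa|<d$, write $\Phi(k)=\Phi(\kappa)+(\Phi(k)-\Phi(\kappa))$. The first term contributes $2i\arctan(d/b)\Phi(\kappa)$ to the integral in (\ref{Psi}). By (a), the second gives an integrand of norm at most $C\|F\|/(1+\kappa)$. The rest of the integral is bounded by
\[
C\|F\|\int_{|k-\kappa|\geq d}\frac{dk}{(1+|k|)\,|k-\kappa|}\leq C\|F\|\,\frac{1+|\log\kappa|}{1+\kappa}.
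\]
These bounds do not depend on $b$, and the limit exists by dominated convergence.
\end{proof}

\subsubsection{A right inverse of the commutator}\label{sec-inverse}

For compactly supported $u\in L^2(\R^n)$, define $Xu=X_1u+X_2u$ by
\begin{equation}\label{X}
X_1=-i\int_0^\infty F(t)\,dt,\qquad (X_2u)_\kappa=\Psi(\kappa)u_\kappa\quad(\kappa>0).
\end{equation}
The first integral is understood weakly. By (\ref{kato}), it defines a bounded operator on $L^2(\R^n)$. The second formula prescribes the Fourier transform of $X_2u$ on each sphere. It defines an $L^2$ function by (\ref{Psibound}), since $\hat u$ is bounded.

The operator $X_1$ is Friedrichs' solution of the commutator equation, and it is not Volterra in general. The operator $X_2$ commutes with $\Delta$. Its purpose is to cancel the part of $X_1$ that violates the Volterra property.

\begin{lem}\label{lem-comm}
For $u\in C_c^\infty(\R^n)$ we have $\Delta Xu-X\Delta u=Fu$. For $u\in L^2(B)$ and $0\leq\alpha<1$ we have $\|Xu\|_{H^\alpha(\R^n)}\leq C_\alpha\|F\|\,\|u\|$.
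\end{lem}

\begin{proof}
For $u,v\in H^2(\R^n)$,
\[
\frac d{dt}\ip{F(t)u}{v}=-i\ip{F(t)\Delta u}{v}+i\ip{F(t)u}{\Delta v}.
\]
By (\ref{kato}), both $\ip{F(t)u}{v}$ and its derivative are integrable, so $\ip{F(t)u}{v}\to0$ as $t\to\infty$. Integrating over $(0,\infty)$ shows that $X_1$ preserves $H^2(\R^n)$, and that $\Delta X_1-X_1\Delta=F$ there. On the sphere of radius $\kappa$ in frequency space, $\Delta$ acts as the scalar $-\kappa^2$. Hence $\Delta X_2u=X_2\Delta u$, and the first claim follows.

For $N\geq1$, let $\Lambda$ and $\Lambda'$ be the Fourier projections onto $|\xi|\geq N$ and $|\xi|<N/2$. By (\ref{kato}), $\|\Lambda X_1(I-\Lambda')\|\leq C\|F\|/N$. The operator $X'=\Lambda X_1\Lambda'$ satisfies $\Delta X'=X'\Delta\Lambda'+\Lambda F\Lambda'$, so
\[
N^2\|X'\|\leq\|\Delta X'\|\leq\tfrac14N^2\|X'\|+\|F\| .
\]
Together these bounds give $\|\Lambda X_1\|\leq C\|F\|/N$. Summing over dyadic $N$ proves the estimate for $X_1$.

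For $X_2$, (\ref{Psibound}) gives
\[
\|X_2u\|_{H^\alpha}^2\leq C\|F\|^2\int_{\R^n}\frac{(1+|\log|\xi||)^2}{(1+|\xi|)^{2-2\alpha}}\,|\hat u(\xi)|^2d\xi .
\]
The weight is bounded for $|\xi|\geq1$. It is integrable on $|\xi|\leq1$, where $|\hat u|\leq C\|u\|$. This proves the estimate for $X_2$.
\end{proof}

\subsubsection{Preservation of the Volterra structure}

For complex $\beta$, let $M_\beta$ be multiplication by $e^{i\beta|x|^2}$. The operator $F_\beta=M_\beta FM_{-\beta}$ on $L^2(B)$ is an entire function of $\beta$. The hypothesis $F\in\V$ is used only through the following bound.

\begin{lem}\label{lem-half}
If $F\in\V$, then $\|F_\beta\|\leq\|F\|$ for $\im\beta\geq0$.
\end{lem}

\begin{proof}
Fix $m\geq1$, and let $\chi_j$ be the indicator of the shell $(j-1)/m\leq|x|^2<j/m$, for $1\leq j\leq m$. Then $\chi_jF\chi_{j'}=0$ for $j'>j$. For $j'\leq j$ and $\im\beta\geq0$, we have $\|\chi_jF_\beta\chi_{j'}\|\leq e^{\im\beta/m}\|F\|$. Thus $e^{i\beta/m}F_\beta$ is bounded in the closed upper half-plane. On the real axis its norm is $\|F\|$. By the Phragm\'en--Lindel\"of principle, its norm is at most $\|F\|$ throughout the half-plane. Let $m\to\infty$.
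\end{proof}

\begin{lem}\label{lem-support}
Let $F\in\V$ and $r>0$. If $u\in L^2(\R^n)$ has compact support and vanishes on $B_r$, then $Xu$ vanishes on $B_r$.
\end{lem}

\begin{proof}
It suffices to prove that $\ip{Xu}{v}=0$ for $v\in L^2(B_{r_1})$ with $r_1<r$. In this proof, constants may depend on $u$, $v$ and $F$.

For real $\sigma\neq0$, let $V_\sigma$ be the unitary dilation $(V_\sigma g)(x)=|\sigma|^{-n/2}g(x/\sigma)$. For $\zeta=1+i\tau$ with $0<\tau\leq1$, consider
\begin{equation}\label{I}
\mathcal I(\zeta)=\frac1{2\pi}\iint_{\R^2}\frac{\sgn\sigma}{\sigma-\zeta}\,\ip{V_\sigma F(t)V_\sigma^*u}{v}\,dt\,d\sigma .
\end{equation}
This integral converges absolutely. Indeed,
\[
\|V_\sigma^*u\|_{H^{-1/2}}^2\leq C\int\frac{|\hat u(\xi)|^2}{1+|\sigma||\xi|}\,d\xi\leq\frac C{1+|\sigma|}\int\Big(1+\frac1{|\xi|}\Big)|\hat u(\xi)|^2d\xi ,
\]
and the last integral is finite because $\hat u$ is bounded and $n\geq2$. The same holds for $v$. So, by (\ref{kato}), the absolute value of the inner product in (\ref{I}) has integral $O(1/(1+|\sigma|))$ in $t$. We compute the limit of $\mathcal I(\zeta)$ as $\tau\downarrow0$ in two ways.

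\emph{First computation.} We have $(V_\sigma^*u)_k=|\sigma|^{-n/2}u_{k/\sigma}$. Apply (\ref{shell}), substitute $k=|\sigma|\kappa$, and use (\ref{parity}) when $\sigma<0$. This gives
\[
\sgn\sigma\int_\R\ip{V_\sigma F(t)V_\sigma^*u}{v}\,dt=\int_0^\infty\ip{\Phi(\sigma\kappa)u_\kappa}{v_\kappa}\,\kappa^{n-1}d\kappa .
\]
Insert this in (\ref{I}). Lemma~\ref{lem-free}(a) allows us to exchange the integrals, and we obtain
\[
\mathcal I(\zeta)=\int_0^\infty\ip{\Psi(\kappa,\tau\kappa)u_\kappa}{v_\kappa}\,\kappa^{n-1}d\kappa .
\]
By Lemma~\ref{lem-free}(c) and dominated convergence,
\begin{equation}\label{lim1}
\lim_{\tau\downarrow0}\mathcal I(\zeta)=\ip{X_2u}{v}.
\end{equation}

\emph{Second computation.} For real $s\neq0$, let $\F_s$ be the unitary operator
\[
(\F_sg)(x)=(|s|/\pi)^{n/2}\int_{\R^n}e^{-2isx\cdot y}g(y)\,dy .
\]
The kernel of $W(t)$ is $(4\pi it)^{-n/2}e^{i|x-y|^2/(4t)}$. Expanding the square shows that, up to a scalar factor of modulus one,
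\begin{equation}\label{factor}
V_\sigma W(t)=M_\eta\,\F_s\,M_{s^2/\eta},\qquad s=\frac1{4t\sigma},\quad\eta=\frac1{4t\sigma^2}.
\end{equation}
The inner product in (\ref{I}) is therefore equal to
\[
g_s(\eta)=\big\langle F_{s^2/\eta}\,P_1\F_s^*M_{-\eta}u,\;P_1\F_s^*M_{-\bar\eta}v\big\rangle .
\]
This formula defines a holomorphic function of $\eta\in\mathbb C\setminus\{0\}$.

Suppose that $\im\eta\leq0$. Then $\im(s^2/\eta)\geq0$, so Lemma~\ref{lem-half} applies. The supports of $u$ and $v$ give
\[
|M_{-\eta}u|\leq e^{r^2\im\eta}|u|,\qquad|M_{-\bar\eta}v|\leq e^{-r_1^2\im\eta}|v| .
\]
Also $\|P_1\F_s^*f\|\leq\min(\|f\|,\,C|s|^{n/2}\|f\|_{L^1})$ for any $f\in L^1\cap L^2$. Consequently
\begin{equation}\label{gbound}
|g_s(\eta)|\leq C\min(1,|s|^n)\,e^{(r^2-r_1^2)\im\eta}\qquad(\im\eta\leq0,\ \eta\neq0).
\end{equation}

The change of variables in (\ref{factor}) has inverse $\sigma=s/\eta$, $t=\eta/(4s^2)$, and $dt\,d\sigma=ds\,d\eta/(4s^2|\eta|)$. By Fubini's theorem,
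\[
\mathcal I(\zeta)=\frac1{2\pi}\int_\R\frac{\sgn s}{4s^2}\left(\int_\R\frac{g_s(\eta)}{s-\zeta\eta}\,d\eta\right)ds ,
\]
and the inner integral converges absolutely for almost every $s$. Close its contour in the lower half-plane. By (\ref{gbound}), a small semicircle around $\eta=0$ contributes nothing in the limit. By (\ref{gbound}) and Jordan's lemma, neither does a large semicircle. The only possible pole, $\eta=s/\zeta$, lies in the lower half-plane exactly when $s>0$. So the inner integral is $0$ for $s<0$, and it is $2\pi i\,g_s(s/\zeta)/\zeta$ for $s>0$. Thus
\[
\mathcal I(\zeta)=\frac i\zeta\int_0^\infty g_s(s/\zeta)\,\frac{ds}{4s^2}.
\]
Since $n\geq2$, the function $\min(1,s^n)/s^2$ is integrable on $(0,\infty)$, and (\ref{gbound}) allows us to pass to the limit. The value $\eta=s$ corresponds to $\sigma=1$ and $t=1/(4s)$. Hence
\begin{equation}\label{lim2}
\lim_{\tau\downarrow0}\mathcal I(\zeta)=i\int_0^\infty\ip{F(t)u}{v}\,dt=-\ip{X_1u}{v}.
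\end{equation}
Comparing (\ref{lim1}) with (\ref{lim2}) gives $\ip{Xu}{v}=0$.
\end{proof}

We can now restrict everything to the ball.

\begin{lem}\label{lem-Gamma}
The formula $\Gamma F=P_1XP_1$ defines a linear map $\Gamma:\V\to\V$ such that
\begin{align}
&\|\Gamma F\|_{L^2(B)\to H^\alpha(B)}\leq C_\alpha\|F\|,&&0\leq\alpha<1,\label{Gbound}\\
&\Delta(\Gamma F)u-(\Gamma F)\Delta u=Fu,&&u\in D.\label{Gcomm}
\end{align}
\end{lem}

\begin{proof}
Lemma~\ref{lem-support} gives $\Gamma F\in\V$, and Lemma~\ref{lem-comm} gives (\ref{Gbound}). Let $u\in C^\infty(\overline B)$, and extend it to $u^e\in C_c^\infty(\R^n)$. By Lemma~\ref{lem-support} with $r=1$, we have $P_1Xu^e=(\Gamma F)u$ and $P_1X\Delta u^e=(\Gamma F)\Delta u$. So (\ref{Gcomm}) holds for $u$, by Lemma~\ref{lem-comm}. It extends to $D$ by density.
\end{proof}

\subsubsection{Solution for high harmonics and near the center}

If $\|Q\|$ is small, (\ref{kernel}) can be solved by iterating $K\mapsto\Gamma(KQ-Q)$. For general $Q$, we keep only a small part of the term $KQ$. For an integer $J\geq2$, put
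\[
\delta=1/J,\qquad E_J=I-\Pi_J(I-P_\delta).
\]
This is an orthogonal projection in $\V$, and $E_J\to0$ strongly as $J\to\infty$. The embedding of $H^{3/4}(B)$ in $L^2(B)$ is compact, so $e_J=\|E_J\|_{H^{3/4}\to L^2}$ tends to zero. Fix $J$, depending only on $n$ and $\|Q\|$, such that $C_{3/4}\,e_J\|Q\|\leq1/2$, where $C_{3/4}$ is the constant in (\ref{Gbound}).

Consider the Banach space of the operators in $\V$ that are bounded from $L^2(B)$ to $H^{3/4}(B)$. On this space, $K\mapsto\Gamma(E_JKQ-Q)$ is a contraction with constant $1/2$. Its fixed point $K^0$ has norm at most $2C_{3/4}\|Q\|$, so $\|E_JK^0Q-Q\|\leq2\|Q\|$. By Lemma~\ref{lem-Gamma},
\begin{equation}\label{K0}
\Delta K^0-K^0\Delta=E_JK^0Q-Q\ \text{ on }D,\qquad\|K^0\|_{L^2\to H^\alpha}\leq2C_\alpha\|Q\|
\end{equation}
for every $0\leq\alpha<1$.

\subsubsection{Solution for the remaining harmonics}

\begin{lem}\label{lem-wave}
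There is $K^1\in\V$, with $\|K^1\|_{L^2\to H^1}$ bounded in terms of $n$ and $\|Q\|$, such that
\begin{equation}\label{K1}
\Delta K^1-K^1\Delta=K^1Q+\Pi_J(I-P_\delta)K^0Q\quad\text{on }D .
\end{equation}
\end{lem}

\begin{proof}
In this proof, constants may depend on $n$ and $\|Q\|$. Choose a real orthonormal basis of the spherical harmonics of degree at most $J$. Let $Y$ be one of its finitely many elements, of degree $l$, and put
\[
a=l(l+n-2)+\tfrac14(n-1)(n-3).
\]
For a function $f$ of the radius,
\begin{equation}\label{radial}
\Delta\big(r^{(1-n)/2}f(r)Y(\theta)\big)=r^{(1-n)/2}\big(f''-ar^{-2}f\big)Y(\theta).
\end{equation}

The map $g\mapsto r^{(n-1)/2}\int_{S^{n-1}}g(r\theta)Y(\theta)\,d\theta$ is bounded from $H^{3/4}(B)$ to $H^{3/4}(\delta,1)$, by interpolation between $L^2$ and $H^1$. The space $H^{3/4}(\delta,1)$ embeds in $C^{1/4}[\delta,1]$. Hence there is a H\"older continuous function $h_Y:[\delta,1]\to L^2(B)$, with $\|h_Y(r)\|\leq C$, such that
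\[
\ip{u}{h_Y(r)}=r^{(n-1)/2}\int_{S^{n-1}}(K^0Qu)(r\theta)Y(\theta)\,d\theta,\qquad u\in L^2(B).
\]
Since $K^0Q\in\V$ and $h_Y$ is continuous, $h_Y(r)\in L^2(B_r)$ for all $r\in[\delta,1]$.

Let $\mathcal S(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ be the wave propagator on $L^2(\R^n)$. For $t\geq0$ it satisfies $\|\mathcal S(t)\|\leq t$ and $\|\mathcal S'(t)\|\leq1$. By finite speed of propagation, it maps $L^2(B_s)$ into $L^2(B_{s+t})$. The operator $Q^*$ maps $L^2(B_s)$ into itself, because $Q\in\V$. Consider the equation
\begin{equation}\label{duhamel}
\psi_Y(r)=\int_\delta^r\mathcal S(r-s)\big[(as^{-2}+Q^*)\psi_Y(s)+h_Y(s)\big]ds,\qquad\delta\leq r\leq1 .
\end{equation}
Solve it by successive approximations. The $j$-th term of the resulting series, $j\geq0$, is continuous in $r$, lies in $L^2(B_r)$ at radius $r$, and has norm at most
\[
\frac{(|a|\delta^{-2}+\|Q\|)^j}{(2j+2)!}\,\sup_s\|h_Y(s)\| .
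\]
So (\ref{duhamel}) has a continuous solution with $\psi_Y(r)\in L^2(B_r)$. Extend it by zero to $r<\delta$. By (\ref{duhamel}), $\psi_Y\in C^1([0,1];L^2(B))$, with norm at most $C$.

Now define
\[
(K^1u)(r\theta)=\sum_Yr^{(1-n)/2}\ip{u}{\psi_Y(r)}\,Y(\theta).
\]
This operator is bounded from $L^2(B)$ to $H^1(B)$. It is Volterra because $\psi_Y(r)\in L^2(B_r)$.

Let $u\in C_c^\infty(\R^n)$ and $f(r)=\ip{u}{\psi_Y(r)}$. Then $f$ is $C^1$ and vanishes for $r\leq\delta$. For $r>\delta$, differentiating (\ref{duhamel}) twice gives
\[
f''-ar^{-2}f=\ip{\Delta u}{\psi_Y(r)}+\ip{QP_1u}{\psi_Y(r)}+\ip{u}{h_Y(r)} .
\]
Use (\ref{radial}) and sum over $Y$. This proves (\ref{K1}) on $C^\infty(\overline B)$, and hence on $D$ by density.
\end{proof}

Adding (\ref{K0}) and (\ref{K1}) shows that $K=K^0+K^1$ satisfies (\ref{kernel}) and (\ref{mainbound}). If $Q$ preserves real-valued functions, then $u\mapsto\overline{K\bar u}$ has the same properties as $K$. The mean of the two operators is the required real solution.

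\subsubsection{Limit of the smoothing exponent}

Let $Q$ be multiplication by $q$, and suppose that a backstepping operator $K$ is bounded from $L^2(B)$ to $H^\alpha(B)$ with $\alpha>1$. For $\varphi\in C_c^\infty(B)$, write $\varphi_N=e^{iNx_1}\varphi$. Then
\[
(\Delta+N^2)\varphi_N=(2iN\partial_1\varphi+\Delta\varphi)_N,\qquad|\ip{g}{\varphi_N}|\leq C_\varphi N^{-\alpha}\|g\|_{H^\alpha(B)} .
\]
For $\varphi,\phi\in C_c^\infty(B)$, equation (\ref{kernel}) gives
\[
\int_Bq\varphi\bar\phi=\ip{KQ\varphi_N}{\phi_N}-\ip{K\varphi_N}{(\Delta+N^2)\phi_N}+\ip{K(\Delta+N^2)\varphi_N}{\phi_N}.
\]
The right-hand side is $O(N^{1-\alpha})$ as $N\to\infty$. Hence $q=0$. This completes the proof of Theorem~\ref{th-main}. \qed

\section{Observer design}\label{sec-obs}

Let $K$ be the real backstepping operator that Theorem~\ref{th-main} provides for $q=(\lambda+c)/\epsilon$. For an integer $L\geq0$ put $\K_L=\Pi_L\K$, and let $\K_\infty=\K$. We regard these as operators from $L^2(B)$ to $L^2(\partial B)$. The observer and the control law are
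\begin{equation}\label{obs}
\hat u_t=\epsilon\Delta\hat u+\lambda\hat u+\epsilon\K_L^*(\partial_\nu u-\partial_\nu\hat u),\qquad\gamma\hat u=U=\K_L\hat u .
\end{equation}
In this section the hat denotes the estimated state. For finite $L$, only the harmonics of degree at most $L$ are actuated and measured, as in~\cite{VZQK}.

Define $A_L$ in the same way as $A$, with $\K_L$ in place of $\K$. Define also
\[
\tilde A_L=\epsilon\Delta+\lambda-\epsilon\K_L^*\partial_\nu\qquad\text{on }D_0 .
\]
In terms of the error $\tilde u=u-\hat u$, the system (\ref{plant}), (\ref{obs}) is the cascade
\begin{equation}\label{cascade}
\hat u_t=A_L\hat u+\epsilon\K_L^*\partial_\nu\tilde u,\qquad\tilde u_t=\tilde A_L\tilde u .
\end{equation}

\begin{lem}\label{lem-dual}
The operator $\tilde A_L$ generates an analytic semigroup on $L^2(B)$, and $\tilde A_L^*=A_L$.
\end{lem}

\begin{proof}
The trace and interpolation inequalities give
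\begin{equation}\label{trace}
\|\partial_\nu v\|_{L^2(\partial B)}\leq C\|v\|_{H^2}^{7/8}\|v\|^{1/8}.
\end{equation}
So $\tilde A_L$ is a perturbation of $\epsilon\Delta_0$ with relative bound zero. Such a perturbation of the generator of an analytic semigroup is again such a generator~\cite[Section~3.2]{pazy}.

By (\ref{green}), $A_L\subset\tilde A_L^*$. Conversely, suppose that $\tilde A_L^*u=g$. Let $z\in H^{3/4}(B)$ be the harmonic function with trace $\K_Lu\in H^{1/4}(\partial B)$. For $v\in D_0$, (\ref{green}) gives $\ip{z}{\Delta v}=\ip{\K_Lu}{\partial_\nu v}_{\partial B}$, and therefore $\ip{u-z}{\epsilon\Delta v}=\ip{g-\lambda u}{v}$. Hence $u-z\in D_0$, and $u$ is in the domain of $A_L$.
\end{proof}

\begin{thm}\label{th-output}
Let $n\geq2$, let $\lambda\in L^\infty(B)$ be real, and let $c>0$. There are $L_0$ and $C$ with the following property. For every integer $L\geq L_0$, and for $L=\infty$, the closed loop (\ref{cascade}) generates an analytic semigroup on $L^2(B)\times L^2(B)$, and
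\[
\|u(t)\|+\|\hat u(t)\|\leq Ce^{-ct}\big(\|u(0)\|+\|\hat u(0)\|\big).
\]
\end{thm}

\begin{proof}
Constants here may depend on the plant and on $c$, but not on $L$. By Lemma~\ref{lem-dual}, both diagonal entries of (\ref{cascade}) generate analytic semigroups. By (\ref{trace}), the coupling term has relative bound zero. This proves the first claim.

By Lemma~\ref{lem-dual} and Theorem~\ref{th-stab}, $\tilde A_\infty$ is similar to the self-adjoint operator $\epsilon\Delta_0-c$. Its graph norm is equivalent to the $H^2$ norm on $D_0$. Hence (\ref{trace}) gives
\[
e^{ct}\|\partial_\nu e^{t\tilde A_\infty}\|\leq m(t),\qquad m(t)=C(1+1/t)^{7/8}e^{-\epsilon\mu_1t},
\]
and $m$ is integrable on $(0,\infty)$. Since $\K$ is bounded into $H^{1/4}(\partial B)$, we have $\epsilon\|\K-\K_L\|\leq C(1+L)^{-1/4}$. Choose $L_0$ so that $\epsilon\|\K-\K_L\|\,\|m\|_{L^1}\leq1/2$ for $L\geq L_0$.

Let $\tilde u(0)\in D_0$, and put $p(t)=e^{ct}\|\partial_\nu\tilde u(t)\|_{L^2(\partial B)}$, which is continuous. By variation of constants,
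\begin{equation}\label{voc}
\tilde u(t)=e^{t\tilde A_\infty}\tilde u(0)+\epsilon\int_0^te^{(t-s)\tilde A_\infty}(\K-\K_L)^*\partial_\nu\tilde u(s)\,ds .
\end{equation}
Therefore $p\leq m\|\tilde u(0)\|+\epsilon\|\K-\K_L\|\,(m*p)$. Integrating over bounded intervals gives
\[
\int_0^\infty p(t)\,dt\leq2\|m\|_{L^1}\|\tilde u(0)\| .
\]
Returning to (\ref{voc}) and using density, we get $\|e^{t\tilde A_L}\|\leq Ce^{-ct}$. The adjoint semigroup $e^{tA_L}$ obeys the same bound. Variation of constants in the first equation of (\ref{cascade}) now gives
\[
\|\hat u(t)\|\leq Ce^{-ct}\Big(\|\hat u(0)\|+\int_0^\infty p(s)\,ds\Big).
\]
The estimate follows, for all initial data by density.
\end{proof}

\section{Radial coefficients}\label{sec-radial}

When the coefficient is radial, the harmonics decouple, and we can compare the construction with the kernels of~\cite{nball,VZQK}.

\begin{cor}\label{cor-radial}
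Let $q\in L^\infty(B)$ be radial. There is exactly one backstepping operator for $q$ that commutes with the orthogonal group. On functions $f(r)Y(\theta)$, with $Y$ a spherical harmonic of degree $l$, it acts through a kernel:
\[
(K_lf)(r)=\int_0^rK_l(r,\rho)f(\rho)\,d\rho .
\]
For every $\beta<1/2$ and all $l\geq0$, the control gains satisfy
\begin{equation}\label{gains}
\Big(\int_0^1|K_l(1,\rho)|^2\rho^{1-n}d\rho\Big)^{1/2}\leq C(n,\beta,\|q\|_{L^\infty})\,(1+l)^{-\beta}.
\end{equation}
Moreover, $K_l$ is the only compact operator on $L^2((0,1),r^{n-1}dr)$ for which (\ref{kernel}) holds on the functions $fY\in D$.
\end{cor}

\begin{proof}
Average the conjugates of the operator of Theorem~\ref{th-main} over the orthogonal group. This preserves (\ref{kernel}), (\ref{mainbound}) and the Volterra property. By Schur's lemma, the average acts on each harmonic of degree $l$ through one operator $K_l$. For each $r>0$, the functional $f\mapsto(K_lf)(r)$ is bounded by the trace theorem, and it depends only on the values of $f$ in $(0,r)$. This gives the kernel. The bound (\ref{gains}) follows because $\K$ is bounded into $H^\beta(\partial B)$ for $0<\beta<1/2$.

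Let $K_l'$ be another compact solution for the degree $l$, and put $S=(I-K_l')(I-K_l)^{-1}$. For $z\in\mathbb C$, the solutions of $(\Delta+z)w=0$ in $B$ of the form $w=fY$ are the multiples of $\varphi_zY$, where
\[
\varphi_z(r)=\sum_{j\geq0}\frac{(-z/4)^j\,r^{l+2j}}{j!\,(l+n/2)_j}
\]
and $(\cdot)_j$ is the rising factorial. By Lemma~\ref{lem-inv} and (\ref{kernel}), $S\varphi_z$ is a multiple of $\varphi_z$. The multiplier is continuous in $z$ and lies in the spectrum of $S$, which is countable because $S-I$ is compact. Hence the multiplier is constant. The closed span of the $\varphi_z$ contains every $r^{l+2j}$, so it is the whole space. Thus $S$ is a scalar, and $S=I$ because $S-I$ is compact. This proves both uniqueness statements.
\end{proof}

In particular, the series of~\cite{VZQK} computes these same kernels whenever it applies. It is shown there that a non-even analytic coefficient rules out a power series for suitable harmonics. By Corollary~\ref{cor-radial}, this does not prevent the transformation from existing. The bound (\ref{gains}) also accounts for the decrease of the gains with $l$ that is observed numerically in~\cite{VZQK}.

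\section{Conclusion}\label{sec-concl}

Every reaction-diffusion equation on an $n$-ball with constant diffusivity and a bounded reaction coefficient can be mapped to a damped heat equation by an invertible Volterra transformation. No symmetry or regularity of the coefficient is needed. The transformation is obtained from the explicit operator (\ref{X}) by two convergent iterations. It provides both gains of an output-feedback law, which can be truncated to finitely many harmonics.

Some questions remain open. Theorem~\ref{th-main} does not decide the endpoint $\alpha=1$, and it makes no uniqueness claim in the absence of symmetry. It does not cover unbounded coefficients, some of which the one-dimensional theory admits in the radial case. Finally, we have not studied how to discretize the construction efficiently.

\end{document}
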